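\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\D{\mathbb D}
\def\T{\mathcal T}
\def\p{\partial}
\def\e{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Inversion of rough nonlinearity]{Unique inversion of rough nonlinearity in semilinear wave equations on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that local source-to-solution data for $\Box_gu+N(x,u)=f$ determine a nonlinearity that is only measurable in $x$ and locally Lipschitz in $u$. In a four-dimensional causal diamond without null cut points, $N$ is recovered at almost every point where it is not linear in $u$, and up to a potential elsewhere. Quadratic equations with bounded measurable coefficients are included. For globally Lipschitz $N$, the same holds on every globally hyperbolic manifold of dimension at least three.
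\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a known smooth globally hyperbolic Lorentzian manifold of dimension $1+n$. We study the equation
\begin{equation}\label{eq}
\Box_gu(x)+N(x,u(x))=f(x)
\end{equation}
with vanishing initial data. Sources are placed, and waves are observed, in a thin cylinder $\mho$. The question is whether these measurements determine $N$ in the causal diamond spanned by $\mho$.

Kurylev--Lassas--Uhlmann \cite{KLU} introduced higher order linearization to recover the conformal class of $g$. The method gave the Taylor coefficients of $N$ of order at least two in \cite{LUW,HUZ}. It gave a potential in the presence of a cubic term in \cite{FO}, and of a quadratic term in \cite{LLPT}; these two works allow cut points.

The result closest to ours is due to Chen--Lu--Zhang \cite[Theorem 1.1]{CLZ}. For $n=3$ and a diamond without null cut points, they prove uniqueness when $N$ is smooth in $x$, analytic in $u$, zero at $u=0$, nonlinear at every point, and known in $\mho$. They remark that these constraints appear unavoidable for higher order linearization.

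All of these works assume smooth coefficients. Smooth non-analytic nonlinearities were recovered in \cite{Ki,SS} from data surrounding the unknown region. Anttila--Tyni \cite{AT} recover sums of superlinear powers with $L^p$ coefficients from the Dirichlet-to-Neumann map of a Euclidean domain. Their equation has no potential, and their proof uses the flat geometry.

In this paper we remove smoothness in $x$ and analyticity in $u$ from the theorem of \cite{CLZ} simultaneously. We also do not assume that $N$ is known in $\mho$, and we use nonlinearity only at the point to be recovered.

\subsection{Lorentzian geometry}
We use the causal relations $\le$, $\ll$ and the sets $J^\pm$, $I^\pm$ as in \cite{O}. Fix an orthogonal splitting $M=\R\times M'$ with Cauchy time function $t$ and coordinates $x=(t,x')$. The lines $\mu_b=\R\times\{b\}$ are time-like. For $T>0$ and a nonempty, open, relatively compact $B\subset M'$, put
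\[
\mho=(0,T)\times B,\qquad \D=J^+(\mho)\cap J^-(\mho).
\]
The set $\D$ is open, causally convex and relatively compact. Our geometric condition is
\begin{itemize}
\item[(G)] $\overline\D$ lies in an open causally convex set in which no null geodesic has a cut point.
\end{itemize}

\subsection{The wave equation and local measurements}
Let $\Box=\Box_g=-\operatorname{div}\nabla$. For $V\in L^\infty(\D)$, let $Q_VF$ and $Q_V^*F$ be the retarded and advanced solutions of $(\Box+V)u=F$. Here $V$ and $F$ are extended by zero, and the solution is restricted to $\D$. We write $Q=Q_0$.

Let $0<a\le\infty$. We call $N:\D\times(-a,a)\to\R$ \emph{admissible} if
\begin{itemize}
\item[(i)] $N$ is measurable in $x$ and $N(x,0)=0$;
\item[(ii)] $N$ is Lipschitz in $u$ on each compact subinterval of $(-a,a)$, uniformly in $x$.
\end{itemize}
Given $f\in C_c^\infty(\mho)$, there is at most one $u$ with $\|u\|_{L^\infty(\D)}<a$ and
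\begin{equation}\label{int}
u=Q\big(f-N(\cdot,u)\big).
\end{equation}
When it exists, we set $L_Nf=u|_\mho$. If $n=3$ and (G) holds, it exists whenever $\|Qf\|_\infty$ is small, by \eqref{volterra} below.

\subsection{Unique inversion of nonlinearity}

\begin{theorem}\label{main}
Let $n=3$ and assume \textup{(G)}. Let $N^{(1)},N^{(2)}$ be admissible, and suppose that $L_{N^{(1)}}f=L_{N^{(2)}}f$ for every $f$ at which both sides are defined. Then there is $q\in L^\infty(\D)$ such that
\begin{equation}\label{concl}
N^{(1)}(x,u)-N^{(2)}(x,u)=q(x)u\qquad\text{for a.e. }x\in\D\text{ and all }|u|<a,
\end{equation}
and $q=0$ almost everywhere on
\[
E=\{x\in\D:\ N^{(1)}(x,\cdot)\text{ is not linear on }(-a,a)\}.
\]
In particular, $N^{(1)}=N^{(2)}$ if $N^{(1)}$ is nonlinear at almost every point.
\end{theorem}

For power series, arbitrarily small sources suffice. Below, $\mho'\Subset\mho$ denotes a cylinder $(T_1,T_2)\times B'$ with closure in $\mho$, and $\D'$ denotes its diamond.

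\begin{corollary}\label{cor}
Let $n=3$, and assume that no null geodesic has a cut point within $\D$. Let
\[
N^{(j)}=\sum_{m\ge1}h_m^{(j)}(x)\frac{u^m}{m!}
\]
with real measurable coefficients. Assume that on each compact subset of $\D$ the series converge in $L^\infty$ for small $|u|$. Suppose that for all $\mho'\Subset\mho$ and $f\in C_c^\infty(\mho')$, the solutions with source $\tau f$ agree in $\mho'$ when $\tau$ is small enough.

Then $h_m^{(1)}=h_m^{(2)}$ a.e.\ in $\D$ for all $m\ge2$. Moreover, $h_1^{(1)}=h_1^{(2)}$ at almost every point where $h_m^{(1)}\neq0$ for some $m\ge2$.
\end{corollary}

For smooth coefficients, Corollary \ref{cor} and analytic continuation give \cite[Theorem 1.1]{CLZ}.

If $N$ is globally Lipschitz in $u$, then \eqref{int} has a unique solution in $H^1(\D)$ for every $f$, in any geometry. In that case we define $L_N$ by this solution, and no geometric condition is needed.

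\begin{theorem}\label{second}
Let $(M,g)$ be any globally hyperbolic manifold with $n\ge2$. Let $N^{(1)},N^{(2)}$ be admissible with $a=\infty$, and Lipschitz on all of $\R$, uniformly in $x$. If $L_{N^{(1)}}=L_{N^{(2)}}$ on $C_c^\infty(\mho)$, then the conclusion of Theorem \ref{main} holds.
\end{theorem}

\begin{remark}
The measurements in Theorem \ref{main} involve $N$ only on $\D\times(-a,a)$, so neither factor can be enlarged. The set $E$ is merely measurable, and may have empty interior.
\end{remark}

\begin{remark}
Two questions are not settled here. We make no claim about $q$ outside $E$; this includes the linear inverse problem raised in \cite{FO}. We also do not treat rough nonlinearities of superlinear growth when $n\ne3$ or \textup{(G)} fails. We use these two hypotheses to keep solutions bounded, and in Lemma \ref{parax}.
\end{remark}

\subsection{Methodologies}
For a quadratic equation, \cite{CLZ,LLPT} read the potential from a lower order term of a symbol expansion. Measurable coefficients admit no such expansion. We proceed as follows.

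\subsubsection*{Reduction to nonlinearity smooth in $u$}
Adding small, rapidly oscillating waves replaces $N$ by an average of its translates in $u$, which is several times differentiable. The device is known as dither in control theory \cite{ZS}. Finite amplitude oscillations were used to probe nonlinearities in \cite{SS}.

\subsubsection*{The $4$-wave linearization}
We differentiate the data twice in the intensity of the oscillation. Intensities are transported along light rays and do not depend on $N$. They can be superposed so as to concentrate at a point, with space-like spectrum. This is the mechanism behind the microlocal inversion of the light ray transform \cite{LOSU}. A blow-up at Lebesgue points then shows that the quartic and cubic terms of the two equations cancel exactly.

\subsubsection*{The $4$-wave linearization (revisited)}
A rough quadratic coefficient radiates, and the radiation can dominate the local interaction. Observing only the first arrival reduces this loss to a logarithm. The logarithm is removed by selecting good scales, in the spirit of Haberman--Tataru \cite{HT}. We obtain the quadratic coefficient, and then the potential.

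\subsubsection*{The $3$-wave interaction}
For Theorem \ref{second} we use the three beam configuration of \cite{CLOP,FO} at finite amplitude. The error is controlled by a Strichartz estimate.

\subsection{Structure of the paper}
Section \ref{s2} collects facts on linear waves. Section \ref{s3} reduces Theorem \ref{main} and Corollary \ref{cor} to Proposition \ref{smooth}, which is proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} proves Theorem \ref{second}.

\section{Preliminaries}\label{s2}

Up to the end of Section \ref{s5}, $n=3$ and (G) holds. Distances refer to an auxiliary Riemannian metric. We use the energy estimate
\begin{equation}\label{energy}
\|w\|_{L^\infty_tL^2}+\|\nabla_{t,x'}w\|_{L^\infty_tL^2}\le C\|F\|_{L^1_tL^2},\qquad w=Q_VF\ \text{ or }\ Q_V^*F.
\end{equation}
Constants depend on $V$ only through $\|V\|_\infty$.

\subsection{The fundamental solution}
For $b\in B$ define
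\[
\phi_b^-(x)=\sup\{s:(s,b)\le x\},\qquad \phi_b^+(x)=\inf\{s:x\le(s,b)\}.
\]
Both functions are nondecreasing along future-pointing causal curves.

\begin{lemma}\label{kernel}
The operator $Q_V$ is bounded on $L^\infty(\D)$, and $Q_V-Q$ has a bounded kernel. If $\kappa\in L^1(\R)$ is supported in $(0,T)$, then
\begin{equation}\label{layer}
\|Q_V(F\,\kappa(\phi_b^-))\|_\infty\le C\|F\|_\infty\|\kappa\|_{L^1}.
\end{equation}
The same statements hold for $Q_V^*$ and $\phi_b^+$.
\end{lemma}

\begin{proof}
By (G), the exponential map is a diffeomorphism near the null cones. Perform Hadamard's construction \cite{Fr,BGP} there, and cut it off inside the cone. For a constant $c$, this gives $Q_c=\nu+R_c$. Here $R_c$ has a bounded causal kernel, and $\nu=(2\pi)^{-1}\Delta^{1/2}\delta(\Gamma)$ is a positive measure on the retarded cone. The function $\Gamma$ is the squared geodesic distance and $\Delta>0$ is the van Vleck determinant, so $\nu$ does not depend on $c$.

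It follows that
\begin{equation}\label{volterra}
|QF(x)|\le C\int_0^{t(x)}\|F(\tau,\cdot)\|_\infty\,d\tau .
\end{equation}
Hence $1+QV$ is invertible on $L^\infty$, and $Q_V=(1+QV)^{-1}Q$ is bounded.

The operator $\nu$ is bounded on $L^1$ and on $L^\infty$. The identity $Q_0-Q_1=Q_0Q_1$ therefore shows that $\nu\circ\nu$ has a bounded kernel. By positivity, so does $QVQ$. The same follows for $Q_V-Q=-QVQ+Q_VV(QVQ)$.

Finally, $\nu$ maps the measure $|\kappa(t)|\,dt$ on $\mu_b$ to $A_b\,|\kappa|(\phi_b^-)$, where $A_b\ge c>0$. So \eqref{layer} also follows from the bound on $\nu\circ\nu$.
\end{proof}

\subsection{Progressing waves}
Let $\phi=\phi_b^\mp$. If $x\notin\mu_b$ and $\phi(x)\in(0,T)$, a null geodesic joins $x$ to $(\phi(x),b)$. We call it the \emph{ray} of $\phi$ through $x$. For each $x\in\D$, this happens for a nonempty open set of $b$.

By (G), the ray is unique and has no conjugate points. Thus $\phi$ is smooth in $(x,b)$, $\langle\nabla\phi,\nabla\phi\rangle=0$, and the light cone of $x$ is locally the graph of $b\mapsto\phi_b^\mp(x)$. This gives two facts.
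\begin{itemize}
\item[(R1)] The map sending $b$ to the direction of the ray at $x$ is a submersion onto the sphere of null directions.
\item[(R2)] The pair $(\phi_b^\mp(x),d_b\phi_b^\mp(x))$ determines the ray smoothly, since it gives its point and direction on $\mu_b$.
\end{itemize}
Put $\T=-2\nabla\phi+\Box\phi$, a transport operator along the rays. For every smooth profile $\kappa$,
\begin{equation}\label{wkb}
\Box\big(\alpha\,\kappa(\phi)\big)=(\T\alpha)\,\kappa'(\phi)+(\Box\alpha)\,\kappa(\phi).
\end{equation}

A \emph{forward beam} is a pair $(\phi_b^-,\alpha)$ with the following properties: $\alpha$ is real and smooth near $\overline\D$; it vanishes near $\mu_b$; on its support $\phi_b^-$ stays in a compact subset of $(0,T)$; and $\T\alpha\in C_c^\infty(\mho)$. \emph{Backward beams} are defined in the same way with $\phi_b^+$.

To construct a beam, solve $\T\alpha=0$ on a thin bundle of rays and cut off near $\mu_b$. So for each $y\in\D$ there are beams of both kinds that are positive at $y$ and depend smoothly on $b$. Multiplying a beam by a smooth function constant on rays gives a beam.

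Fix $\psi\in C_c^\infty(-1,1)$ with $0\le\psi\le1$ and $\psi=1$ near $0$. For small $r>0$, set
\[
\psi_s=\psi\big((\phi-s)/r\big),\qquad f_s=r^{-1}(\T\alpha)\,\psi'\big((\phi-s)/r\big)\in C_c^\infty(\mho).
\]
For a forward beam, \eqref{wkb} and \eqref{layer} give
\begin{equation}\label{pulse}
Q_Vf_s=\alpha\psi_s-Q_V\big((\Box\alpha+V\alpha)\psi_s\big)=\alpha\psi_s+O_{L^\infty}(r).
\end{equation}
For a backward beam, the same holds with $Q_V^*$.

\begin{lemma}\label{transport}
Let $(\phi,\alpha)$ be a backward beam, positive on the closure of a coordinate ball $Y\Subset\D$. Let $V^{(1)},V^{(2)}\in L^\infty$ and $q=V^{(1)}-V^{(2)}$. Let $\beta$ solve $\T\beta=q\alpha$ and vanish near $\mu_b$. Put $v_y^{(j)}=Q^*_{V^{(j)}}f_{\phi(y)}$ and $\Psi(\sigma)=\int_\sigma^\infty\psi$. Then, for every $R$, as $r\to0$,
\[
r^{-1}\big(v_y^{(1)}-v_y^{(2)}\big)(y+rX)\longrightarrow\beta(y)\,\Psi(d\phi(y)X)\qquad\text{in }L^2(Y\times\{|X|<R\}).
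\]
If $\beta=0$ a.e.\ on a measurable set $S\subset Y$, then $q=0$ a.e.\ on $S$.
\end{lemma}

\begin{proof}
Write $s=\phi(y)$ and $P=Q^*_{V^{(1)}}$, so that $v^{(1)}-v^{(2)}=-P(qv^{(2)})$. All these functions vanish for $\phi>s+r$. On the layer $\Lambda_s=\{|\phi-s|<CRr\}$, the operator $P$ only sees the part of the source in that layer. By \eqref{pulse} and \eqref{layer},
\[
v^{(1)}-v^{(2)}=-P(q\alpha\psi_s)+O(r^2)\qquad\text{on }\Lambda_s .
\]

We now vary $q$ in this expression, keeping $P$ fixed. If $q$ is smooth, apply \eqref{wkb} to $r\beta\Psi_s$, where $\Psi_s=\Psi((\phi-s)/r)$. This gives
\[
-P(q\alpha\psi_s)=r\beta\Psi_s-rP\big((\Box\beta+V^{(1)}\beta)\Psi_s\big)=r\beta\Psi_s+O(r^2)\qquad\text{on }\Lambda_s ,
\]
and the limit follows.

For general $q$, let $w_s=P(q\alpha\psi_s)$. Near $Y$, Poincar\'e's inequality across the layer and \eqref{energy} give $\|w_s\|_{L^2(\Lambda_s)}\le C_Rr\|q\alpha\psi_s\|_{L^2}$. Therefore
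\[
\int_Y\int_{|X|<R}|r^{-1}w_{\phi(y)}(y+rX)|^2\,dX\,dy\le C_Rr^{-3}\int\|w_s\|^2_{L^2(\Lambda_s)}\,ds\le C_R\|q\|_{L^2}^2 .
\]
The map $q\mapsto\beta$ is also bounded on $L^2$. So the limit extends to all $q$ by density.

Finally, $\beta$ is Lipschitz along almost every ray. Hence $\T\beta=0$ almost everywhere on $\{\beta=0\}$.
\end{proof}

\subsection{Concentrated intensities}
Let $\mathcal R$ be the closure in $L^\infty(\D)$ of the real span of the functions $\alpha^2$, where $\alpha$ ranges over forward beams. Once $y$ and $r$ are fixed, we write
\[
\langle x\rangle=1+\dist(x,y)/r .
\]

\begin{lemma}\label{conc}
Each $y_0\in\D$ has a neighbourhood $Y$, relatively compact in a chart, with the following property. For $y\in Y$ and small $r$, there are $\rho_{y,r}\in\mathcal R$ and a real function $W_y\neq0$ on $\R^4$ such that, for every $K$,
\[
|\rho_{y,r}(x)|\le C_K\langle x\rangle^{-K},\qquad
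\big|\rho_{y,r}(x)-W_y((x-y)/r)\big|\le C_Kr^{1/2}\langle x\rangle^{-K}.
\]
The second bound holds in the chart. The functions $W_y$ are uniformly Schwartz, and their spectra lie in a fixed compact set of covectors that are space-like on $\overline Y$.
\end{lemma}

\begin{proof}
Take a smooth family of forward beams $(\phi_b^-,\alpha_b)$, for $b$ near $b_0$, positive at $y_0$. Choose them supported close to the ray $\gamma$ of $\phi_{b_0}^-$ through $y_0$. Let $\pi_b(x)\in\R^3$ be the position at time $t(y)$ of the ray of $\phi_b^-$ through $x$. Let $\theta_b(y)=dx'/dt$ be the velocity of the ray through $y$.

Choose $\zeta_0\neq0$ with $\zeta_0\cdot\theta_{b_0}(y_0)=0$. Let $\varphi$ be a real Schwartz function on $\R^3$ with $\varphi(0)>0$ and spectrum near $\pm\zeta_0$. Let $\eta\ge0$ be a bump function at $b_0$. Define
\begin{align*}
\rho_{y,r}(x)&=\int\eta(b)\,\alpha_b(x)^2\,\varphi\Big(\frac{\pi_b(x)-y'}{r}\Big)\,db,\\
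W_y(X)&=\int\eta(b)\,\alpha_b(y)^2\,\varphi\big(X'-X^0\theta_b(y)\big)\,db .
\end{align*}
The function $\pi_b$ is constant on rays, and $4\varphi=(\varphi+1)^2-(\varphi-1)^2$. Hence $\rho_{y,r}\in\mathcal R$. Also $W_y(0)>0$, and the spectrum of $W_y$ lies near the space-like covectors $(0,\pm\zeta_0)$.

Put $\tau=t(x)-t(y)$. Since $\pi_b(x)=x'$ when $\tau=0$, the function $\tau^{-1}\nabla_b\pi_b(x)$ is smooth. We claim that, at $b=b_0$, $y=y_0$ and $x\in\gamma$, its range is the plane $\theta_{b_0}(y_0)^\perp$.

Indeed, by (R1), varying $b$ produces all variations of $\gamma$ among null geodesics through $x$. If $x\neq y_0$, the two points are not conjugate. So these variations span the tangent plane at $y_0$ of the section of the light cone of $x$, which is $\theta_{b_0}(y_0)^\perp$. If $x=y_0$, the function equals $-\nabla_b\theta_b$, and (R1) applies directly.

The covector $\zeta_0$ does not annihilate this plane. After shrinking $Y$ and all supports, we obtain
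\[
|\nabla_b(\zeta\cdot\pi_b(x))|\ge c|\tau|,\qquad \zeta\in\supp\widehat\varphi ,
\]
while all $b$-derivatives of $\pi_b(x)$ are $O(|\tau|)$. Write $\varphi$ as a Fourier integral and integrate by parts in $b$. This gives $|\rho_{y,r}|\le C_K(1+|\tau|/r)^{-K}$. If $|\tau|\le c\dist(x,y)$ with $c$ small, then $|\pi_b(x)-y'|\ge c\dist(x,y)$, and we use the decay of $\varphi$ instead. This proves the first bound.

Taylor's formula gives $\rho_{y,r}(y+rX)-W_y(X)=O(r(1+|X|)^2)$. Hence $W_y$ also decays rapidly, and it is Schwartz because its spectrum is compact. Interpolating the last estimate with the decay gives the second bound.
\end{proof}

Let $U_y$ be the Schwartz solution of $-g^{jk}(y)\p_j\p_kU_y=W_y$. It is real analytic and not identically zero. Since the symbol is positive on the spectrum of $W_y$, we have $\int W_yU_y>0$.

\section{Reduction to nonlinearity smooth in $u$}\label{s3}

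In this section, a \emph{Lipschitz nonlinearity} is a function on $\D\times\R$ that is measurable in $x$, uniformly Lipschitz in $u$, and has $N(\cdot,0)\in L^\infty$. By \eqref{volterra}, equation \eqref{int} then has a unique bounded solution $u[N,f]$.

A pair $(N^{(1)},N^{(2)})$ \emph{agrees below $a$} if $u[N^{(1)},f]=u[N^{(2)},f]$ in $\mho$ whenever both solutions have supremum norm less than $a$. For such an $f$, with solutions $u^{(j)}$, the pair \emph{recentred at $f$} is
\[
N^{(j)}(x,u^{(j)}(x)+u)-N^{(j)}(x,u^{(j)}(x)),\qquad j=1,2.
\]
Its solutions with source $f'$ are $u[N^{(j)},f+f']-u^{(j)}$. So it agrees below some positive level.

Fix $\mho'\Subset\mho$. A pair is \emph{regular} if
\begin{itemize}
\item it vanishes at $u=0$ and agrees below some positive level;
\item $\p_u^mN^{(j)}$ is bounded on $\D'\times\R$ for $1\le m\le5$.
\end{itemize}
For a regular pair, we write $h_m^{(j)}=\p_u^mN^{(j)}(\cdot,0)$.

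\begin{proposition}\label{smooth}
For every regular pair,
\[
h_2^{(1)}=h_2^{(2)},\qquad h_2^{(1)}\big(h_1^{(1)}-h_1^{(2)}\big)=0\qquad\text{a.e.\ in }\D'.
\]
\end{proposition}

We first show that this implies Theorem \ref{main}. Two lemmas are needed.

\subsection{Averaging}
For forward beams $(\phi_i,\alpha_i)$, $1\le i\le m$, put $|\alpha|=\sum\|\alpha_i\|_{C^2}$ and
\[
N^\alpha(x,u)=(2\pi)^{-m}\int_{[0,2\pi]^m}N\Big(x,u+\sum_i\alpha_i(x)\cos\vartheta_i\Big)\,d\vartheta .
\]

\begin{lemma}\label{avg}
If a Lipschitz pair agrees below $a$, then the averaged pair agrees below $a-C|\alpha|$. The constant $C$ depends only on the geometry and the Lipschitz constants.
\end{lemma}

\begin{proof}
Put
\[
Z^\omega=\sum_i\alpha_i\cos(\omega^i\phi_i),\qquad f^\omega=f-\sum_i\omega^i(\T_i\alpha_i)\sin(\omega^i\phi_i).
\]
By \eqref{wkb}, $u[N,f^\omega]=Z^\omega+w^\omega$, where
\[
w^\omega=Q\Big(f-N(\cdot,Z^\omega+w^\omega)-\sum_i(\Box\alpha_i)\cos(\omega^i\phi_i)\Big).
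\]
Gronwall's inequality and \eqref{volterra} give $\|u[N,f^\omega]-u[N^\alpha,f]\|_\infty\le C|\alpha|$.

By \eqref{energy}, the family $w^\omega$ is precompact in $L^2$. For fixed bounded $w$, we have $N(\cdot,Z^\omega+w)\rightharpoonup N^\alpha(\cdot,w)$ as $\omega\to\infty$. To see this, approximate uniformly by trigonometric polynomials in $\vartheta$. Each nonconstant mode has a phase $\sum k_i\omega^i\phi_i$ that is nonstationary for large $\omega$, so it tends weakly to zero.

Thus every limit of $w^\omega$ solves the averaged equation, and $u[N,f^\omega]\rightharpoonup u[N^\alpha,f]$. Apply this to both members of the pair.
\end{proof}

\subsection{Focusing}

\begin{lemma}\label{focus}
Each point of $\D$ has a neighbourhood $Y$, sources $f_{y,r}\in C_c^\infty(\mho)$ and functions $Z_{y,r}$ with the following properties, uniformly for $y\in Y$ as $r\to0$. First,
\[
\|Z_{y,r}\|_\infty\le1+o(1),\qquad Z_{y,r}(x)=1+o(1)\ \text{ if }\dist(x,y)\le r^2 .
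\]
Second, for each Lipschitz nonlinearity $N$ and each $\sigma\in\R$,
\[
u[N,\sigma f_{y,r}]=u[N,0]+\sigma Z_{y,r}+O_{L^\infty}(r).
\]
\end{lemma}

\begin{proof}
Take a smooth family of forward beams $(\phi_b,\alpha_b)$, positive on $\overline Y$, and a bump function $\eta\ge0$ with $\int\eta=1$. Set
\[
Z_{y,r}(x)=\int\eta(b)\,\frac{\alpha_b(x)}{\alpha_b(y)}\,\psi\Big(\frac{\phi_b(x)-\phi_b(y)}r\Big)\,db .
\]
Let $f_{y,r}$ be the same superposition of the sources in \eqref{pulse}. The difference $u[N,\sigma f_{y,r}]-u[N,0]$ equals $\sigma Q_Vf_{y,r}$, where $V$ is a bounded difference quotient of $N$. So the second assertion follows from \eqref{pulse}. The value of $Z_{y,r}$ near $y$ is clear.

For the upper bound, let $x_r\to x$ and $y_r\to y$. If $x=y$, then $\limsup|Z_{y_r,r}(x_r)|\le1$. If $x\neq y$, the integrand tends to zero unless $\alpha_b(x)\neq0$ and $\phi_b(x)=\phi_b(y)$. At almost every such $b$, the $b$-differentials agree as well. By (R2), $x$ then lies on the ray through $y$. By (R1), this happens only for a null set of $b$. Hence $Z_{y_r,r}(x_r)\to0$.
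\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a''<a'<a$. Extend $N^{(j)}$ from $[-a',a']$ by constants in $u$. The resulting Lipschitz pair agrees below $a'$.

Choose finitely many forward beams with no common zero on $\overline{\D'}$, and list each one twelve times. The characteristic function of $\sum\alpha_i(x)\cos\vartheta_i$ is a product of Bessel functions $J_0$. It is $O(|\tau|^{-6})$, uniformly on $\overline{\D'}$. This random variable therefore has a compactly supported $C^4$ density, with uniform bounds.

Hence, for each $\e>0$, the functions $\mathcal N^{(j)}=(N^{(j)})^{\e\alpha}$ have five bounded $u$-derivatives on $\D'\times\R$. The solutions $u_\e^{(j)}=u[\mathcal N^{(j)},0]$ are $O(\e)$ in $L^\infty$.

Let $\e$ be small and $|\sigma|<a''$. By Lemmas \ref{avg} and \ref{focus}, the pair $(\mathcal N^{(1)},\mathcal N^{(2)})$ can be recentred at $\sigma f_{y,r}$ for small $r$, and the result is regular. Apply Proposition \ref{smooth} for all rational $\sigma$, dyadic $r$, and $y$ in a countable dense set.

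For almost every $x\in\D'$, let $r\to0$ with $\dist(x,y)\le r^2$. The functions $F_j(\sigma)=\mathcal N^{(j)}(x,u^{(j)}_\e(x)+\sigma)$ then satisfy
\[
F_1''=F_2'',\qquad F_1''\,(F_1'-F_2')=0\qquad\text{on }(-a'',a'').
\]
So $F_1-F_2$ is affine, and it is constant unless $F_1$ is affine.

As $\e\to0$ along a sequence, $F_j\to N^{(j)}(x,\cdot)$ uniformly. Therefore $N^{(1)}-N^{(2)}$ is linear on $(-a'',a'')$, and it vanishes there unless $N^{(1)}(x,\cdot)$ is linear on that interval. Let $a''\to a$, and let $\mho'$ exhaust $\mho$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Every $\mho'\Subset\mho$ satisfies (G), since $\overline{\D'}\subset\D$. Work on $\D'$. If $\|Qf\|_\infty$ is small, the equation
\[
u=(1+Qh_1)^{-1}Q\Big(\tau f-\sum_{m\ge2}h_mu^m/m!\Big)
\]
is solved by contraction in $L^\infty$, holomorphically for complex $|\tau|<2$. Agreement for small real $\tau$ thus gives agreement at $\tau=1$.

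By \eqref{int}, $\|u\|_\infty<a$ implies $\|Qf\|_\infty\le Ca$. So Theorem \ref{main} applies on $\mho'$ when $a$ is small. Compare Taylor coefficients, and let $\mho'$ exhaust $\mho$.
\end{proof}

\section{The $4$-wave linearization}\label{s4}

In this section and the next, we fix a regular pair. We apply Section \ref{s2} to $\mho'$, so all beams, the space $\mathcal R$, and all integrals refer to $\mho'$ and $\D'$. For $\rho\in\mathcal R$ and $f\in C_c^\infty(\mho')$, define the mean field $w$ and the backward wave $v$ by
\[
w^{(j)}=Q_{h_1^{(j)}}\big(\rho h_2^{(j)}\big),\qquad v^{(j)}=Q^*_{h_1^{(j)}}f .
\]
We omit the superscript in formulas that hold for each $j$.

\begin{proposition}\label{quad}
For all $\rho$ and $f$,
\begin{equation}\label{quadid}
\int h_2^{(1)}(w^{(1)})^2v^{(1)}=\int h_2^{(2)}(w^{(2)})^2v^{(2)} .
\end{equation}
\end{proposition}

\subsection{The $4$-wave interactions}
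Average the pair with two beams $\e\alpha$ and $\tilde\e\tilde\alpha$, and take the zero source. For small $\e,\tilde\e$, the two solutions agree in $\mho'$ by Lemma \ref{avg}. By the implicit function theorem in $L^\infty(\D')$, they are $C^4$ in $(\e,\tilde\e)$.

Put $\rho=\alpha^2/4$ and $\tilde\rho=\tilde\alpha^2/4$, and let $w,\tilde w$ be the corresponding mean fields. The coefficient of $\e^2$ in the solution is $-w$. The coefficient of $\e^2\tilde\e^2$ is
\[
-Q_{h_1}\big(h_4\rho\tilde\rho-h_3\rho\tilde w-h_3\tilde\rho w+h_2w\tilde w\big).
\]
Pair this with $f$. The resulting identity is bilinear and continuous in $(\rho,\tilde\rho)$, so it extends to $\mathcal R\times\mathcal R$. Taking $\tilde\rho=\rho$, we find that
\begin{equation}\label{four}
\int\big(h_4\rho^2-2h_3\rho w+h_2w^2\big)\,v\qquad\text{is the same for }j=1,2 .
\end{equation}

\subsection{The mean field of a concentrated intensity}
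The next lemma splits $w$ into a local part and radiation. Let $Y\Subset\D'$ be as in Lemma \ref{conc}, and take $\rho=\rho_{y,r}$. Let $\sum_{m\ge0}\chi_m=1$ be a dyadic partition of unity, with $\langle x\rangle\sim2^m$ on $\supp\chi_m$ and $|\nabla\chi_m|\le C/r$.

\begin{lemma}\label{mean}
There is a sequence $r\to0$ along which the following holds for a.e.\ $y\in Y$ and $j=1,2$. We can write $w=w_0+\sum_me_m$, where
\[
|w_0|\le C_Kr^2\langle x\rangle^{-K},\qquad r^{-2}w_0(y+rX)\to h_2(y)U_y(X),
\]
and
\[
\supp e_m\subset J^+(\supp\chi_m),\qquad \|e_m\|_{L^\infty_tL^2}\le C\,4^{-m}r^{7/2}\e_r(y).
\]
Here $\e_r(y)^2\log(1/r)\to0$. The term $w_0$ depends on the equation only through $h_2$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff in the chart, supported in $\D'$ and equal to $1$ near $\overline Y$. Let $h$ be $h_2$ on $\supp\chi$, extended by zero to $\R^4$. Let $h_{(r)}=\lambda(rD)h$, where $\lambda\in C_c^\infty$ is even and equals $1$ near $0$. Write
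\[
h-h_{(r)}=r\operatorname{div}H_r,\qquad H_r=r^{-1}\nabla\Delta^{-1}(h-h_{(r)}),
\]
using Euclidean operators on $\R^4$. Put $\omega_r=|H_r|+r|\nabla h_{(r)}|+r^2|\nabla^2h_{(r)}|$ on $\supp\chi$, and $\omega_r=0$ elsewhere.

The three Fourier multipliers in $\omega_r$ are $O(\min(r|\xi|,(r|\xi|)^{-1}))$. By Plancherel's theorem, $\sum_r\|\omega_r\|_{L^2}^2<\infty$, where $r$ runs over small dyadic numbers. Define
\[
\e_r(y)^2=r^{-4}\int\big(r^{1/2}+\omega_r^{(1)}+\omega_r^{(2)}\big)^2\langle x\rangle^{-6}\,dx .
\]
Then $\sum_r\int_Y\e_r^2\,dy<\infty$. Since $\sum_r1/\log(1/r)$ diverges, $\log(1/r)\int_Y\e_r^2\,dy\to0$ along a subsequence. Along a further subsequence, $\e_r(y)^2\log(1/r)\to0$ for almost every $y$.

Set $w_0=r^2\chi\,h_{(r)}\,U_y((x-y)/r)$. It has the stated properties at the Lebesgue points of $h$. By Lemma \ref{conc} and the equation for $U_y$,
\[
S:=\rho h_2-(\Box+h_1)w_0=r\chi\,W_y\Big(\frac{x-y}r\Big)\operatorname{div}H_r+O\big((r^{1/2}+\omega_r)\langle x\rangle^{-K}\big).
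\]
Put $e_m=Q_{h_1}(\chi_mS)$. Let $p=Q^*_{h_1}F$ with $\|F\|_{L^1_tL^2}\le1$. By \eqref{energy} and the embedding $H^1\subset L^6$ on time slices,
\[
\big\|\langle x\rangle^{-3}(|p|+r|\nabla p|)\big\|_{L^2}\le Cr^{3/2}.
\]
Integrating by parts in the divergence term gives
\[
\Big|\int e_mF\Big|=\Big|\int\chi_mSp\Big|\le C4^{-m}\int(r^{1/2}+\omega_r)\langle x\rangle^{-6}(|p|+r|\nabla p|)\le C4^{-m}r^{7/2}\e_r(y).
\]
The bound on $e_m$ follows by duality.
\end{proof}

\subsection{Cancellation of the quartic and cubic terms}

\begin{proof}[Proof of Proposition \ref{quad}]
\emph{Step 1: two pointwise identities.} Fix $f$, and take $\rho=\rho_{y,r}$ in \eqref{four}. Since $\|\rho\|_{L^1_tL^2}=O(r^{5/2})$, Lemma \ref{mean} gives
\[
\int|\rho||w-w_0|=o(r^6),\qquad \int|\rho w_0|=O(r^6),\qquad \int w^2=O(r^7).
\]
Divide \eqref{four} by $r^4$. At Lebesgue points, the limit is $h_4v(y)\int W_y^2$, up to the volume density. Hence
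\begin{equation}\label{h4}
h_4^{(1)}v^{(1)}=h_4^{(2)}v^{(2)}\qquad\text{a.e.}
\end{equation}
The quartic terms in \eqref{four} therefore cancel for every $\rho$. Now divide the remaining terms by $r^6$. Since $\int W_yU_y>0$, we obtain
\begin{equation}\label{h3}
h_2^{(1)}h_3^{(1)}v^{(1)}=h_2^{(2)}h_3^{(2)}v^{(2)}\qquad\text{a.e.}
\end{equation}

\emph{Step 2: the set $\Sigma=\{h_2^{(1)}h_3^{(1)}\neq0\}$.} Use the sources $f_s$ in \eqref{h3}. For each $r$, finitely many sets $\{\psi_s=1\}$ cover the support of a beam. So \eqref{pulse} gives $h_2^{(1)}h_3^{(1)}=h_2^{(2)}h_3^{(2)}$ a.e. It follows that $v^{(1)}=v^{(2)}$ a.e.\ on $\Sigma$, for every $f$.

Apply Lemma \ref{transport} with $V^{(j)}=h_1^{(j)}$. Since $1_\Sigma(y+rX)\to1_\Sigma(y)$ in measure, we get $\beta=0$ a.e.\ on $\Sigma\cap Y$. Thus $h_1^{(1)}=h_1^{(2)}$ a.e.\ on $\Sigma$.

This holds for every regular pair. Apply it to our pair averaged with a small beam $\e\alpha$ and recentred at the zero source. With $\rho=\alpha^2/4$, the new coefficients satisfy, in $L^\infty$,
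\[
h_1^\e=h_1+\e^2(\rho h_3-h_2w)+o(\e^2),\qquad h_2^\e h_3^\e\to h_2h_3 .
\]
Letting $\e\to0$ along a sequence, and extending by linearity and continuity, we get
\begin{equation}\label{diff}
\rho h_3^{(1)}-h_2^{(1)}w^{(1)}=\rho h_3^{(2)}-h_2^{(2)}w^{(2)}\qquad\text{a.e.\ on }\Sigma,\quad\rho\in\mathcal R .
\end{equation}
For $\rho=(\alpha\psi_s)^2$, we have $\|w\|_\infty=O(r)$ by \eqref{layer}. So $h_3^{(1)}=h_3^{(2)}$ on $\Sigma$, and then $h_2^{(1)}=h_2^{(2)}$ there. Now \eqref{diff} gives $w^{(1)}=w^{(2)}$ on $\Sigma$ for all $\rho$. Consequently,
\begin{equation}\label{cubic}
h_3^{(1)}w^{(1)}v^{(1)}=h_3^{(2)}w^{(2)}v^{(2)}
\end{equation}
almost everywhere on $\Sigma$.

\emph{Step 3: the rest of $\D'$.} Recentre the pair at $\tau f'$, where $f'\in C_c^\infty(\mho')$ and $\tau$ is small. The new pair is regular, and in $L^\infty$
\[
h_2^\tau=h_2+\tau h_3\,Q_{h_1}f'+o(\tau),\qquad (h_3^\tau,w^\tau,v^\tau)\to(h_3,w,v).
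\]
Let $\tau\to0$ along a sequence. Almost every point at which $h_3^{(1)}Q_{h_1^{(1)}}f'\neq0$ lies in the set $\Sigma$ of the new pair for all small $\tau$. So \eqref{cubic} holds at such points.

By \eqref{pulse}, the sets $\{Q_{h_1^{(1)}}f'\neq0\}$ cover $\D'$, up to a null set, for a countable family of $f'$. Hence \eqref{cubic} holds a.e.\ on $\{h_3^{(1)}\ne0\}$. By symmetry it holds a.e.\ on $\{h_3^{(2)}\ne0\}$, and it is trivial elsewhere. Subtracting \eqref{h4} and \eqref{cubic} from \eqref{four} proves the proposition.
\end{proof}

\section{The $4$-wave linearization (revisited)}\label{s5}

We now deduce Proposition \ref{smooth} from \eqref{quadid}, by taking $v$ to be a pulse whose front passes through $y$.

Shrink $Y$, and take a smooth family of backward beams $(\phi_b,\alpha_b)$, positive on $\overline Y$. Here $\phi_b=\phi_b^+$, and $b$ ranges over a small ball $\mathcal B$. Let $f_b$ be the source in \eqref{pulse} with $s=\phi_b(y)$, and let $v_b=Q^*_{h_1}f_b$. Then
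\begin{equation}\label{vb}
v_b=\alpha_b\,\psi\Big(\frac{\phi_b-\phi_b(y)}r\Big)+O_{L^\infty}(r),\qquad \supp v_b\subset\mathcal X_b:=J^-(\supp f_b).
\end{equation}

\subsection{Radiation near the first arrival}
Define the seminorm
\[
\|F\|_*^2=\int_{\mathcal B}\int_{\mathcal X_b\cap\D'}|F|^2\,dx\,db .
\]

\begin{lemma}\label{parax}
Let $\delta\ge r$, and let $F$ be supported in the causal future of the ball of radius $\delta$ about $y$. Then
\[
\|F\|_*\le C\delta\,\|F\|_\infty,\qquad \|F\|_*^2\le C\delta\log(1/r)\,\|F\|^2_{L^\infty_tL^2}.
\]
\end{lemma}

\begin{proof}
Both bounds are trivial unless $\delta$ is small. Put $y_\delta=(t(y)-C\delta,y')$, with $C$ so large that $\supp F\subset J^+(y_\delta)$. Let $x\in J^+(y_\delta)\cap\mathcal X_b$ and $R=t(x)-t(y_\delta)$. Points with $R<\delta$ fill a volume $O(\delta^4)$ and a time interval of length $\delta$, so they satisfy both bounds. We may therefore assume $R\ge\delta$.

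By (G), the ray through $y$ is the only causal curve from $y$ to $(\phi_b(y),b)$. So, for small $\delta$, the point $x$ is close to the part of this ray between $y$ and $\supp\T\alpha_b$. In particular, it stays away from $\mu_b$. Hence
\[
\Phi(b')=\phi_{b'}(x)-\phi_{b'}(y_\delta)
\]
is smooth on a fixed neighbourhood of $b$, with $C^2$ norm $O(R)$.

Since $y_\delta\le x$, the function $\Phi$ is nonnegative. Since $x\in\mathcal X_b$, we have $\Phi(b)\le C\delta$. Taylor's formula for a nonnegative function then gives
\[
|d\Phi(b)|^2\le CR\,\Phi(b)\le CR\delta .
\]
By (R2), $x$ lies within distance $C\sqrt{R\delta}$ of the ray of $\phi_b$ through $y_\delta$.

Thus $J^+(y_\delta)\cap\mathcal X_b$ lies in a tube of radius $C\sqrt\delta$, and in the layer $|\phi_b-\phi_b(y)|\le C\delta$. Its volume is $O(\delta^2)$, which gives the first bound.

Now fix $x$ and vary $b$. There are no conjugate points, so nearby rays from $y_\delta$ separate in time $R$ by an amount comparable to $R$ times their angle. The directions at $y_\delta$ for which $x\in\mathcal X_b$ therefore form a set of diameter $O(\sqrt{\delta/R})$ in a two-dimensional sphere. By (R1),
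\[
|\{b\in\mathcal B:\ x\in\mathcal X_b\}|\le C\delta/R .
\]
Integrating in $x$ gives the second bound.
\end{proof}

Take $\rho=\rho_{y,r}$, with $y$ and $r$ as in Lemma \ref{mean}. Apply Lemma \ref{parax} to $e_m$, with $\delta=C2^mr$, and sum over $m$. We obtain
\begin{equation}\label{rad}
\|w-w_0\|_*\le Cr^4\e_r(y)\sqrt{\log(1/r)}=o(r^4),\qquad \|w_0\|_*\le Cr^4 .
\end{equation}
In particular,
\begin{equation}\label{rad2}
\int_{\mathcal B}\int_{\mathcal X_b\cap\D'}|w^2-w_0^2|\,dx\,db=o(r^8).
\end{equation}

\subsection{Recovery of the quadratic term}
By \eqref{vb}, \eqref{rad2} and Lemma \ref{mean}, for almost every $y$,
\[
r^{-8}\int h_2w^2v_b\longrightarrow h_2(y)^3\,\alpha_b(y)\,|\det g(y)|^{1/2}\int U_y(X)^2\,\psi(d\phi_b(y)X)\,dX
\]
in $L^1(\mathcal B)$. The last integral is positive, because $U_y$ is analytic and nonzero. So \eqref{quadid} gives $h_2^{(1)}(y)^3=h_2^{(2)}(y)^3$. The sets $Y$ cover $\D'$, so $h_2^{(1)}=h_2^{(2)}=:h_2$ almost everywhere.

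\subsection{Recovery of the potential}
Now $w_0^{(1)}=w_0^{(2)}=w_0$, and \eqref{quadid} reads
\begin{equation}\label{last}
\int h_2\,(w^{(1)})^2\big(v_b^{(1)}-v_b^{(2)}\big)=-\int h_2\,v_b^{(2)}\big(w^{(1)}+w^{(2)}\big)\big(w^{(1)}-w^{(2)}\big).
\end{equation}
We have
\[
w^{(1)}-w^{(2)}=\sum_m\big(Q_{h_1^{(1)}}-Q_{h_1^{(2)}}\big)(\chi_m\rho h_2).
\]
By Lemma \ref{kernel}, the $m$-th term is bounded by $C\|\chi_m\rho\|_{L^1}\le C4^{-m}r^4$. It is supported in $J^+(\supp\chi_m)$. Lemma \ref{parax} therefore gives
\[
\|w^{(1)}-w^{(2)}\|_\infty\le Cr^4,\qquad \|w^{(1)}-w^{(2)}\|_*\le Cr^5 .
\]

On the right of \eqref{last}, write $w^{(1)}+w^{(2)}$ as $2w_0$ plus radiation. The first part contributes $O(r^4\|w_0\|_{L^1})=O(r^{10})$. By \eqref{rad}, the second contributes $o(r^9)$ in $L^1(\mathcal B)$.

On the left, $|v_b^{(1)}-v_b^{(2)}|\le Cr$ by \eqref{vb}. So, by \eqref{rad2}, we may replace $(w^{(1)})^2$ by $w_0^2$, with an error $o(r^9)$. Altogether, for almost every $y$,
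\[
r^{-9}\int h_2\,w_0^2\,\big(v_b^{(1)}-v_b^{(2)}\big)\longrightarrow0\qquad\text{in }L^1(\mathcal B).
\]

Let $\beta_b$ be the function in Lemma \ref{transport} for the beam $(\phi_b,\alpha_b)$ and $q=h_1^{(1)}-h_1^{(2)}$. That lemma, bounded convergence, and passage to a subsequence identify the limit as
\[
h_2(y)^3\,\beta_b(y)\,|\det g(y)|^{1/2}\int U_y(X)^2\,\Psi(d\phi_b(y)X)\,dX .
\]
This integral is positive as well. Hence, for almost every $b$, we have $\beta_b=0$ a.e.\ on $Y\cap\{h_2\neq0\}$. By Lemma \ref{transport}, $q=0$ a.e.\ on that set. This proves Proposition \ref{smooth}, and with it Theorem \ref{main}. \qed

\section{The $3$-wave interaction}\label{s6}

This section proves Theorem \ref{second}. From now on $n\ge2$, and (G) is dropped. Let $u_f^{(j)}$ be the solution with source $f$. The main step is the following.

\begin{proposition}\label{affine}
For every $f\in C_c^\infty(\mho)$ and almost every $y\in\D$, the function
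\[
F(y,s)=N^{(1)}(y,u_f^{(1)}(y)+s)-N^{(2)}(y,u_f^{(2)}(y)+s)
\]
is affine in $s$.
\end{proposition}

\subsection{Two linear estimates}
We use the Strichartz estimate for smooth time-dependent metrics \cite{Ka,Ta}:
\[
\|QS\|_{L^p(\D)}\le C\|S\|_{L^{p'}(\D)},\qquad p=\frac{2(n+1)}{n-1}.
\]
The same bound holds for $Q_V$. Indeed, $Q_V=Q-Q_VVQ$ maps $L^{p'}$ to $L^2$, and then $Q_V=Q-QVQ_V$ maps $L^{p'}$ to $L^p$.

We also use Gaussian beams \cite{Ra}, \cite[Sections 3--4]{FO}, in the following form. Let $\gamma$ be a future-pointing null geodesic that starts in $\mho$ and then passes through $y$. Let $\xi\neq0$ be a covector at $y$ with $\xi^\sharp$ tangent to $\gamma$, and let $\xi(r)=\xi+O(r)$ be null. There are complex smooth sources in $\mho$ whose waves $Z=Qf$ satisfy
\begin{equation}\label{gb}
|Z(x)|\le Ce^{-c\dist(x,\gamma)^2/r^2}+Cr^{n+2},\qquad e^{-i\xi(r)X/r}Z(y+rX)\to e^{iH(X)}.
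\end{equation}
The bound holds on $\D$, the limit is locally uniform, and $H$ is a complex quadratic form. In particular, $\|Z\|_{L^{p'}}\le Cr^{n/p'}$. The time-reversed statement holds for $Q^*$.

\subsection{Proof of Proposition \ref{affine}}
Let $y\in\D$ be a Lebesgue point of $F(\cdot,s)$ for every rational $s$. Choose $b\in B$ such that $\mu_b$ misses $y$ and meets $I^-(y)\cap\mho$. The last point $x_1$ of $\mu_b$ in $J^-(y)$ lies in $\mho$, and $y\notin I^+(x_1)$. So a null geodesic $\gamma_1$ runs from $x_1$ to $y$.

Likewise, a null geodesic $\gamma_0$ runs from $y$ to some $x_0\in\mho\setminus I^+(y)$. By moving the second line $\mu_b$, we may assume that $\gamma_0$ and $\gamma_1$ are distinct geodesics. Start $\gamma_1$ slightly after $x_1$, and end $\gamma_0$ slightly before $x_0$. They then meet only at $y$. Otherwise a broken causal curve would give $x_1\ll y$ or $y\ll x_0$; compare \cite[Lemma 4]{FO}.

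In a suitable orthonormal frame, the covectors of $\gamma_1$ and $\gamma_0$ are proportional to $(1,1,0,\dots)$ and $(1,-1,0,\dots)$. For small $\sigma>0$, the null covectors
\[
\xi_{2,3}=-(1,\sqrt{1-\sigma^2},\pm\sigma,0,\dots)
\]
define geodesics $\gamma_2,\gamma_3$ that also come from $\mho$. For each integer $m\ge1$, there are nonzero covectors $\xi_0,\xi_1$ along $\gamma_0,\gamma_1$ such that $\xi_0+m\xi_1+\xi_2+\xi_3=0$, as in \cite{CLOP}.

The tangent spaces of the null cone at $\xi_0$ and $\xi_1$ together span $T_y^*M$. So, given $\zeta\in T_y^*M$, we can perturb $\xi_0,\xi_1$ by $O(r)$ within the cone to make the sum equal to $r\zeta+o(r)$. Let $Z_i=Qf_i$, $i=1,2,3$, and $Z_0=Q^*f_0$ be the corresponding Gaussian beams.

Fix $A\in\R^3$, and use the source $f+\sum_{i=1}^3A_i\operatorname{Re}(e^{i\vartheta_i}f_i)$. The solutions are
\[
u^{(j)}=u_f^{(j)}+Z-Q_{V_j}(V_jZ),\qquad Z=\sum_{i=1}^3A_i\operatorname{Re}(e^{i\vartheta_i}Z_i),
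\]
where the $V_j$ are uniformly bounded difference quotients. Equality of the data gives
\[
\int\big(N^{(1)}(x,u^{(1)})-N^{(2)}(x,u^{(2)})\big)Z_0=0 .
\]
Since $2n/p'=n(n+3)/(n+1)>n+1$, the Strichartz estimate yields, uniformly in $\vartheta$,
\begin{equation}\label{three}
\int F(x,Z(x))\,Z_0(x)\,dx=O(r^{2n/p'})=o(r^{n+1}).
\end{equation}

Take the Fourier coefficient of index $(m,1,1)$ in $\vartheta$. For $z\in\mathbb C^3$, put
\[
\mathcal F(x,z)=\int_{[0,2\pi]^3}F\Big(x,\sum_k\operatorname{Re}(e^{i\vartheta_k}z_k)\Big)e^{-i(m\vartheta_1+\vartheta_2+\vartheta_3)}\,d\vartheta .
\]
We have $|\mathcal F(x,z)|\le C|z_1|$. Also, multiplying each $z_k$ by $e^{i\tau_k}$ multiplies $\mathcal F$ by $e^{i(m\tau_1+\tau_2+\tau_3)}$.

By \eqref{gb}, $|Z_0Z_1|\le Ce^{-c\dist(x,y)^2/r^2}+Cr^{n+2}$. So we may rescale \eqref{three} at the Lebesgue point $y$ and pass to the limit:
\[
\int\mathcal F\big(y,(A_ke^{iH_k(X)})_{k=1}^3\big)\,e^{iH_0(X)}\,e^{i\zeta X}\,dX=0 .
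\]
The integrand is continuous and integrable, and $\zeta$ is arbitrary. Hence the integrand vanishes at $X=0$. That is, $\mathcal F(y,A)=0$ for all $A\in\R^3$ and all $m\ge1$.

It follows that the function
\[
s\longmapsto\iint F(y,s+A_2\cos\vartheta_2+A_3\cos\vartheta_3)\cos\vartheta_2\cos\vartheta_3\,d\vartheta_2\,d\vartheta_3
\]
is constant, because its nonconstant Chebyshev coefficients vanish on every interval $[-A_1,A_1]$. Divide by $A_2A_3$ and let $A_2,A_3\to0$. We find that the distribution $\p_s^2F(y,\cdot)$ is constant. As $F(y,\cdot)$ is globally Lipschitz, this constant is zero. \qed

\subsection{Proof of Theorem \ref{second}}
Proposition \ref{affine} with $f=0$ gives \eqref{concl}. It remains to show that $q=0$ a.e.\ on $E$. Put $d_f=u_f^{(1)}-u_f^{(2)}$.

For general $f$, the same proposition shows that $d_f(y)$ is a period of the distribution $\p_u^2N^{(1)}(y,\cdot)$. For $y\in E$, this distribution is not constant, so its periods form a closed discrete group. The map $\tau\mapsto d_{\tau f}$ is Lipschitz from $[0,1]$ to $L^2$. It therefore has a representative that is continuous in $\tau$ at almost every $y$. Since $d_0=0$, we conclude that
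\[
d_f=0\qquad\text{a.e.\ on }E,\ \text{ for every }f .
\]
Outside $E$, the function $N^{(1)}$ is linear in $u$. Hence
\begin{equation}\label{deq}
d_f=-Q\big(Vd_f+qu_f^{(2)}\big)
\end{equation}
for a bounded $V$ that does not depend on $f$.

Fix $y\in\D$, and take $\gamma_1$ and $x_1$ as above. Since $y\notin I^+(x_1)$, no two points of $\gamma_1$ after $x_1$ and up to $y$ are conjugate \cite[Chapter 10]{O}. So the null geodesics leaving a line $\mu_b$ through such a point of $\mho$ foliate a neighbourhood of the rest of the segment. Their emission time $\phi$ is a smooth solution of the eikonal equation, with $\p_t\phi>0$. Thus there is a forward beam $(\phi,\alpha)$ with $\alpha(y)>0$, defined up to a time slightly later than $t(y)$. We work before that time.

Take $f=-\omega(\T\alpha)\sin\omega\phi$ and let $\omega\to\infty$. By \eqref{wkb} and \eqref{energy}, both $u_f^{(2)}-\alpha\cos\omega\phi$ and $d_f$ are bounded in $H^1$, hence precompact in $L^2$. Let $\beta$ solve $\T\beta=q\alpha$ and vanish near $\mu_b$. For smooth $q$, \eqref{wkb} gives
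\[
Q(q\alpha\cos\omega\phi)=\omega^{-1}\beta\sin\omega\phi-\omega^{-1}Q\big((\Box\beta)\sin\omega\phi\big),
\]
and therefore
\[
\p_tQ(q\alpha\cos\omega\phi)=\beta\,(\p_t\phi)\cos\omega\phi+o_{L^2}(1).
\]
Since $\p_tQ$ is bounded on $L^2$, the last formula extends to bounded $q$ by density.

By \eqref{deq}, the family $\p_td_f+\beta(\p_t\phi)\cos\omega\phi$ is precompact in $L^2$. But $\p_td_f=0$ a.e.\ on $E$, because $d_f\in H^1$ vanishes there. So $1_E\,\beta(\p_t\phi)\cos\omega\phi$ is precompact and tends weakly to zero. This forces $\beta=0$ a.e.\ on $E$.

As in Lemma \ref{transport}, it follows that $q\alpha=0$ a.e.\ on $E$. Since $y\in\D$ was arbitrary, $q=0$ a.e.\ on $E$. \qed

\end{document}
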